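\documentclass[10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{times,amsmath,amsthm,amssymb}

\newcommand{\ut}{\textnormal{\textsf{u}}}
\newcommand{\reg}{\textnormal{\textsf{reg}}}
\newcommand{\regp}{\reg^{\mathrm{pure}}}
\newcommand{\regr}{\reg^{\mathrm{rand}}}
\newcommand{\capp}{\textnormal{\textsf{cap}}}
\newcommand{\sub}{\textnormal{\textsf{sub}}}
\newcommand{\topp}{\textnormal{\textsf{top}}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}

\begin{document}

\title{Regret Minimization in Stochastic Game Graphs\\ Is Undecidable, but Approximable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The regret of a strategy is the largest difference between its cost and the cost of a best response to the opponent. On game graphs without random moves, the least regret of a pure strategy is known to be computable for shortest-path, mean-payoff and discounted costs. We study graphs with random moves, that is, turn-based stochastic games, or rectangular robust Markov decision processes with a history-dependent adversary.

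We prove that comparing the least regret with a rational number is undecidable, even if the game ends almost surely and the cost is $0$ or $1$. This holds for pure strategies, and also for randomized strategies, for which the problem is convex. We complement this with an algorithm that computes an $\varepsilon$-optimal strategy of either kind in time polynomial in the size of the graph, its expected horizon and $1/\varepsilon$. We finally show that the iterated regret cannot even be approximated.
\end{abstract}

\section{Introduction}

A controller is designed before the behavior of its environment is known. When their interaction is modeled by a game on a graph, the usual answer is to minimize the worst-case cost. This ignores the opportunities that a less hostile environment may offer. The \emph{minimax regret} criterion of Savage~\cite{Savage} takes them into account: it compares what the controller pays with what it would have paid had it known the strategy of the environment.

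Halpern and Pass~\cite{HP} obtained a solution concept for strategic games by iterating this criterion, with pure or with mixed strategies. Filiot, Le Gall and Raskin~\cite{FGR} asked whether regret and iterated regret can be computed when the game is given by a graph, and gave the first algorithms. Their algorithms, and the later ones of \cite{HPR,HPRdisc,CPB}, are for graphs without random transitions and for players who do not randomize. In planning under uncertainty, however, transitions are random, and randomizing usually lowers the regret.

A small example shows both effects. Player~1 chooses between a train that costs $4$ and a road whose cost, $0$ or $6$, is set by Player~2. Her regret is $4$ if she takes the train and $2$ if she takes the road. If she takes the road with probability $2/3$, it is only $4/3$. Now let her first choose between a ferry, whose cost $2$ or $4$ is set by Player~2, and a fair coin that sends her to one of two copies of the previous game. Her best pure strategies toss the coin, take the road in one copy, and take the train in the other (Example~\ref{ex:ferry}). Identical subgames must be played differently, because a decision affects both the regret inside its subgame and the regret for having entered it.

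In this paper, we show that this tension is enough to encode arbitrary computations. By contrast, the worst-case value of a stochastic reachability game can be compared with a threshold in $\mathrm{NP}\cap\mathrm{coNP}$~\cite{Condon}.

\paragraph{Contributions}
We consider finite turn-based stochastic games of perfect information that end almost surely.

We first show that the regret of a strategy can be computed backwards by keeping two numbers, for each value of one parameter. The parameter is the probability with which Player~1 lets the play reach the current history. This gives an algorithm that approximates the least regret, pure or randomized, in time polynomial in the size of the game, its horizon and $1/\varepsilon$ (Theorem~\ref{thm:approx}).

Our main result is that the exact problem is undecidable for randomized strategies (Theorem~\ref{thm:rand}). We use the parameter as a register. A finite gadget forces every optimal strategy to apply a prescribed affine map to it, and tangents to a strictly convex curve test its value. A different reduction gives undecidability for pure strategies (Theorem~\ref{thm:pure}). Both problems are $\Pi^0_1$-complete, and both results extend to discounted costs.

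We finally build games in which the iterated regret of \cite{FGR} is $0$ or $1$, and no algorithm can tell which (Theorem~\ref{thm:iter}).

\paragraph{Related works}
Without random moves, the least pure regret is computable in pseudo-polynomial time for shortest-path costs~\cite{FGR} and in polynomial space for discounted costs~\cite{HPRdisc,CPB}. For mean-payoff it is as hard as the zero-sum game~\cite{HPR}. The closest undecidability result is also in \cite{HPR}: it concerns mean-payoff against an opponent who must commit to a word in advance. Here the opponent is unrestricted and both players see the whole history.

Our games are the rectangular robust Markov decision processes of \cite{Iyengar,NEG}, with finitely many transition laws for each action and an adversary who may choose anew at each visit. Minimax regret for uncertain Markov decision processes is studied in \cite{XM,RB,AVAJ,RLH}, mainly for parameters that do not depend on the history. That is a different problem. In one-shot combinatorial optimization, randomization turns hard minimax regret problems into polynomial ones~\cite{MJC}. Theorem~\ref{thm:rand} shows that it does not even give decidability in our setting.

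Several of our tools adapt known ideas. Lemma~\ref{lem:rec} extends the \emph{best alternative} argument of \cite{FGR}. Approximating sets of trade-offs is a standard technique~\cite{PY,CFKSW}. Counters are encoded in probabilities in \cite{BBFK,UW}, and in \cite{CFKSW}, where multi-objective stochastic games are shown undecidable for pure strategies. Points in convex position are used to enforce exact values in \cite{CK}. Our reduction for pure strategies is inspired by the universality of equations over sets of numbers with addition and intersection~\cite{JO}.

\section{Stochastic Games and Regret}\label{sec:def}

\paragraph{Stochastic Arenas}
An \emph{arena} $G$ is a finite directed graph, possibly with parallel edges, with an initial position $s_0$. Its positions are partitioned into those of Player~1, those of Player~2, \emph{chance} positions and \emph{targets}. The targets are exactly the positions with no outgoing edge. Each edge $e$ has a rational weight $\mu(e)\ge0$. Each edge leaving a chance position has a rational probability $\delta(e)>0$, and these sum to $1$ at each such position.

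A \emph{history} is a finite path. A \emph{pure} strategy of a player maps each history that ends in one of that player's positions to an outgoing edge. A \emph{randomized} strategy maps it to a distribution over the outgoing edges. We write $\sigma$ for strategies of Player~1 and $\tau$ for those of Player~2. The \emph{cost} $\ut_s(\sigma,\tau)$ is the expected sum of the weights along the play from $s$. A position $s$ is \emph{$a$-bounded} if $\ut_s(\sigma,\tau)\le a$ for all $\sigma,\tau$.

The \emph{horizon} $H$ of $G$ is the largest expected number of moves, over all starting positions and all strategies. It can be computed by linear programming. All our arenas are \emph{stopping}, which means that $H$ is finite.

We write $[c]$ for a position with a single edge, of weight $c$, to a target. For $b\le c$, we write $\langle b,c\rangle$ for a position of Player~2 with successors $[b]$ and $[c]$. In our constructions, all edges have weight $0$ except those that leave a position $[c]$, unless stated otherwise.

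\paragraph{Regret}
As in \cite{FGR}, the regret of $\sigma$ is
\[
\reg(\sigma)=\sup_{\tau}\Bigl(\ut_{s_0}(\sigma,\tau)-\inf_{\sigma'}\ut_{s_0}(\sigma',\tau)\Bigr).
\]
Thus $\sigma'$ may depend on $\tau$, but it does not foresee the chance moves. Letting $\tau$ and $\sigma'$ be pure or randomized gives the same number, since the cost is an average over pure strategies. We write $\regp(G)$ and $\regr(G)$ for the least regret of a pure and of a randomized strategy.

Regret does not decompose along subgames, but the following pair of quantities does. For $m\in[0,1]$, let
\[
y_s(\sigma)=\sup_\tau \ut_s(\sigma,\tau),\qquad
z_s(\sigma,m)=\sup_{\tau,\sigma'}\bigl(m\cdot\ut_s(\sigma,\tau)-\ut_s(\sigma',\tau)\bigr).
\]
We call $m$ the \emph{mass}. Note that $\reg(\sigma)=z_{s_0}(\sigma,1)$, and that $y$ and $z$ are $0$ at a target.

\begin{lemma}\label{lem:rec}
Let $\sigma$ be a strategy from a position $s$ that is not a target. For each edge $e$ from $s$ to some $s'$, let $\sigma_e$ be the continuation of $\sigma$ after $e$, and let
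\[
y_e=\mu(e)+y_{s'}(\sigma_e),\qquad z_e(m)=(m-1)\mu(e)+z_{s'}(\sigma_e,m).
\]
\begin{enumerate}
\item If $s$ belongs to Player~2, then $y_s(\sigma)=\max_e y_e$ and $z_s(\sigma,m)=\max_e z_e(m)$.
\item If $s$ is a chance position, then $y_s(\sigma)=\sum_e\delta(e)y_e$ and $z_s(\sigma,m)=\sum_e\delta(e)z_e(m)$.
\item If $s$ belongs to Player~1 and $\sigma$ takes $e$ with probability $q_e$, then
\[
y_s(\sigma)=\sum_e q_ey_e,\qquad z_s(\sigma,m)=\max_e\Bigl(z_e(mq_e)+\sum_{f\ne e}mq_fy_f\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A pure strategy consists of a first move, if its player owns $s$, and of independent continuations after the different edges. This gives (1), (2) and the formula for $y$ in (3). For $z$ in (3), suppose that $\sigma'$ starts with $e$. The expression to maximize is
\[
\sum_f mq_f\bigl(\mu(f)+\ut(\sigma_f,\tau_f)\bigr)-\bigl(\mu(e)+\ut(\sigma'_e,\tau_e)\bigr).
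\]
For $f\neq e$, the continuation $\tau_f$ occurs in a single term, whose supremum is $mq_fy_f$. The remaining terms have supremum $z_e(mq_e)$.
\end{proof}

\begin{lemma}\label{lem:basic}
If $s$ is $a$-bounded, then $z_s(\sigma,\cdot)$ is nondecreasing and $a$-Lipschitz, and $(m-1)a\le z_s(\sigma,m)\le ma$. Moreover, $z_s(\cdot,m)$ attains its minimum over pure strategies and over randomized strategies.
\end{lemma}

\begin{proof}
The first claims follow from $0\le\ut_s\le a$, taking $\sigma'=\sigma$ for the lower bound. By Markov's inequality, a play lasts more than $j\lceil2H\rceil$ moves with probability at most $2^{-j}$. So $\ut_s$ is approximated, uniformly in both strategies, by the cost of a bounded number of moves. Hence $z_s(\cdot,m)$ is continuous for the product topology, in which both sets of strategies are compact.
\end{proof}

\begin{example}\label{ex:ferry}
In the game of the introduction, Player~1 chooses between $\langle0,6\rangle$ and $[4]$. At mass $1$, these choices give $(y,z)=(6,2)$ and $(4,4)$. A coin between two copies therefore gives $(6,2)$, $(5,3)$ or $(4,4)$. With the ferry $\langle2,4\rangle$ as an alternative, the regret is $\max(z,y-2)$, that is $4$, $3$ or $4$. The ferry itself has regret $4$.
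\end{example}

\section{Approximate Regret Minimization}\label{sec:approx}

In this section the weights are in $[0,1]$. We first treat acyclic arenas in which each position has at most two outgoing edges and each path has at most $L\ge1$ edges.

Let $\eta=1/N$ for an integer $N$, and call \emph{grid} the set of multiples of $\eta$. For each position $s$ and each mass $m$ on the grid, we compute a \emph{table} of pairs of grid points. Each entry comes with a strategy from $s$. At a target, the only entry is $(0,0)$. At other positions, we go through all the following choices.
\begin{itemize}
\item If $s$ belongs to Player~1, choose probabilities $q_e$ on the grid, or in $\{0,1\}$ if pure strategies are wanted.
\item For each edge $e$, choose an entry in a table of its endpoint. Use the mass $mq_e$ rounded down to the grid if $s$ belongs to Player~1, and the mass $m$ otherwise.
\end{itemize}
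We apply the formulas of Lemma~\ref{lem:rec} to the chosen entries, and round the result to the grid. For each pair obtained we keep one choice that produced it, and this choice defines the strategy of the entry.

\begin{lemma}\label{lem:tables}
Consider the table of $s$ and $m$. Every entry is within $2L^2\eta$ of $y_s(\sigma)$ and within $5L^3\eta$ of $z_s(\sigma,m)$, where $\sigma$ is its strategy. Conversely, for every strategy $\sigma$ of the kind considered, some entry satisfies these two bounds.
\end{lemma}

\begin{proof}
Let $\epsilon_h$ and $\epsilon'_h$ be the errors on $y$ and $z$, in either statement, at positions of height at most $h$. They are $0$ for $h=0$. In the converse statement, we first round the initial probabilities of $\sigma$ to the grid. This changes every cost, hence $y$ and $z$, by at most $L\eta$. Rounding the mass of a successor changes its $z$ by at most $L\eta$, by Lemma~\ref{lem:basic}.

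In Lemma~\ref{lem:rec}, $y$ is a maximum or an average of the $y_e$. Likewise, $z$ is a maximum or an average of terms that each contain one $z_e$, and values $y_f$ with coefficients of sum at most $1$. Including the final rounding,
\[
\epsilon_h\le\epsilon_{h-1}+(L+1)\eta,\qquad
\epsilon'_h\le\epsilon'_{h-1}+\epsilon_{h-1}+(2L+1)\eta .
\]
For $h\le L$ this gives $\epsilon_h\le2L^2\eta$ and $\epsilon'_h\le L(2L^2+3L)\eta\le5L^3\eta$.
\end{proof}

\begin{theorem}\label{thm:approx}
Let $G$ be a stopping arena with weights in $[0,1]$, and let $\varepsilon\in(0,1)$ be rational. In time polynomial in the size of $G$, $H$ and $1/\varepsilon$, one can compute $\regp(G)$ up to $\varepsilon$, and a finite-memory pure strategy of regret at most $\regp(G)+\varepsilon$. The same holds for $\regr(G)$ and randomized strategies.
\end{theorem}

\begin{proof}
Add a move counter and stop the play after $\lceil2H\rceil\cdot\lceil\log_2(4H/\varepsilon)\rceil$ moves. Every cost decreases by at most $\varepsilon/4$, so every regret changes by at most $\varepsilon/4$. Replace each position with more than two outgoing edges by a binary tree of positions of the same type. This preserves regrets, and the resulting depth $L$ is polynomial.

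Compute the tables with $N=\lceil20L^3/\varepsilon\rceil$. Each has $O(L^2N^2)$ entries, so this takes polynomial time. Return the least $z$ in the table of $s_0$ and mass $1$, together with its strategy. By Lemma~\ref{lem:tables}, this number is within $\varepsilon/2$ of the least regret of $G$, and within $\varepsilon/2$ of the regret of the returned strategy. The memory of the strategy is the current table entry.
\end{proof}

\section{Regret Minimization with Randomized Strategies}\label{sec:rand}

In this section, strategies are randomized, and we let
\[
R_s(m)=\min_\sigma z_s(\sigma,m),\qquad\text{so that}\qquad \regr(G)=R_{s_0}(1).
\]
Continuations after different edges are chosen independently. So by Lemma~\ref{lem:rec}, when the outgoing edges have weight $0$, the function $R$ of a position of Player~2 is the maximum of the functions of its successors, and that of a chance position is their average. We add two operations: creating an affine function, and composing a function with an affine map. We then simulate a two-counter machine with these four operations.

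\subsection{Affine Functions and Caps}

\begin{lemma}\label{lem:affine}
Let $c\ge b\ge0$ be rational and let $n\ge2$. There is a finite acyclic arena whose initial position is $\bigl(c+\frac{c-b}{n-1}\bigr)$-bounded and satisfies $R(m)=cm-b$.
\end{lemma}

\begin{proof}
Let $h=(c-b)n/(n-1)$, and let Player~1 choose among $n$ copies of $\langle b,b+h\rangle$. A copy of mass $m_e$ has $y=b+h$ and $z=(m_e-1)b$. By Lemma~\ref{lem:rec}, the initial position has $z=m(b+h)-b-h\min_em_e$. The uniform choice is optimal and gives $cm-b$.
\end{proof}

For an $a$-bounded position $s$, the \emph{cap} $\capp_a(s)$ is a position of Player~2 with successors $[a]$ and $s$. By Lemmas~\ref{lem:rec} and~\ref{lem:basic}, every strategy has $y=a$ at the cap, and has the same $z$ as at $s$.

Consider a finite tree of positions of Player~1 and chance positions whose leaves are caps. A \emph{flow} of value $p$ gives mass $p$ to the root. It splits the mass of each position of Player~1 among its successors, and gives each successor of a chance position the whole mass of that position. The \emph{scale} of a leaf is the product of the chance probabilities on its branch. A leaf $\capp_a(s)$ of scale $\pi$ and mass $m$ has \emph{charge} $\pi am$ and \emph{level} $\pi(am-R_s(m))$. By Lemma~\ref{lem:basic}, this level lies in $[0,\pi a]$ and is nondecreasing in $m$. The level of a position of Player~1 is the minimum of the levels of its successors. The level of a chance position is their sum.

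\begin{lemma}\label{lem:flow}
At the root, $R(p)$ is the minimum of $Y-D$ over the flows of value $p$, where $Y$ is the total charge of the leaves and $D$ is the level of the root.
\end{lemma}

\begin{proof}
Let $d=my-z$. By Lemma~\ref{lem:rec}, at a position of Player~1, $my$ is the sum and $d$ is the minimum of the corresponding quantities at the successors, each taken at its own mass. At a chance position both are averaged. At a leaf $\capp_a(s)$, we have $my=am$ for every strategy, and the largest possible $d$ is $am-R_s(m)$. The choices of Player~1 inside the tree are exactly the flows.
\end{proof}

A leaf has \emph{type} $(a,g,\ell)$ if at mass $m$ it has charge $am$ and level $gm+\ell$. For any scale $\pi$, such a leaf exists whenever the three numbers are rational and
\begin{equation}\label{eq:type}
g>0,\qquad \ell\ge0,\qquad a\ge g+\ell .
\end{equation}
Indeed, apply Lemma~\ref{lem:affine} with $c=(a-g)/\pi$ and $b=\ell/\pi$. For $n$ large enough the resulting position is $(a/\pi)$-bounded, and we cap it at $a/\pi$.

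\subsection{Affine Substitutions}

Player~1 cannot increase the mass along a play. The next lemma shows that she can be forced to apply almost any affine map that respects this constraint, including expanding and order-reversing maps.

\begin{lemma}\label{lem:gadget}
Let $\varphi(p)=\alpha p+\beta$, with $\alpha,\beta$ rational and $\alpha\notin\{0,1\}$. Let $I\subseteq[0,1]$ be a closed interval with rational endpoints on which $0<\varphi(p)\le p$. One can compute a finite acyclic gadget with one exit, and a rational affine function $A_\varphi$, with the following property. Whenever the exit is a $1$-bounded position $s$ of a stopping arena, the entry of the gadget satisfies
\[
R(p)=A_\varphi(p)+\tfrac1{16}R_s(\varphi(p))\qquad\text{for all }p\in I .
\]
\end{lemma}

\begin{proof}
The gadget is the following tree. The $v_i$ belong to Player~1 and the $w_i$ are fair coins.
\[
\begin{array}{ccccccccccccccc}
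v_0&\to&w_1&\to&v_1&\to&w_2&\to&v_2&\to&w_3&\to&v_3&\to&L_4\\
\downarrow&&\downarrow&&\downarrow&&\downarrow&&\downarrow&&\downarrow&&\downarrow\\
L_0&&M_1&&L_1&&M_2&&L_2&&\capp_1(s)&&L_3
\end{array}
\]
The leaf $\capp_1(s)$ has scale $1/8$. The other leaves have the types below, with parameters that we choose along the proof. The last row describes a general flow of value $p$ that gives no mass to $L_0$ and $L_2$. It has two unknowns, with $0\le q\le m\le p$.
\[
\begin{array}{c|ccccccc}
&L_0&M_1&L_1&M_2&L_2&L_3&L_4\\\hline
a&a_0&c_1&a_1&b&a_2&a_4+g_3/2&a_4\\
g&1&c_1&g_1&c_2&1&g_3&1\\
\ell&\ell_0&0&\ell_1&0&\ell_2&0&\ell_4\\\hline
\text{mass}&0&p&p-m&m&0&q&m-q
\end{array}
\]
In such a flow $\capp_1(s)$ has mass $m$, and
\begin{align*}
Y&=c_1p+a_1(p-m)+(b+\tfrac18+a_4)m+\tfrac12g_3q,\\
D&=\min\{K,\ J+g_3q,\ J+m-q+\ell_4\},
\end{align*}
where $J=c_1p+c_2m+\frac18(m-R_s(m))$ and $K=\min\{K_0,K_1,K_2\}$, with
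\[
K_0=\ell_0,\qquad K_1=c_1p+g_1(p-m)+\ell_1,\qquad K_2=c_1p+c_2m+\ell_2 .
\]

\emph{Step 1: a kink at $m=\varphi(p)$.} Choose the slopes, one difference of constants, and a pair $(i,j)$ as follows.
\[
\begin{array}{c|ccc}
&(c_1,c_2,g_1)&\text{constraint}&(i,j)\\\hline
\alpha>1&(\alpha-1,\,1,\,1)&\ell_1-\ell_0=\beta&(0,1)\\
0<\alpha<1&(1,\,1-\alpha,\,\alpha)&\ell_1-\ell_2=\beta&(2,1)\\
\alpha<0&(-\alpha,\,1,\,1)&\ell_0-\ell_2=\beta&(2,0)
\end{array}
\]
In each case $K_i-K_j=m-\varphi(p)$. Take $\ell_i,\ell_j\ge c_1+c_2+1$. Take the third constant so large that the third function exceeds $K_i$ and $K_j$ whenever $0\le m\le p\le1$. On this domain we then have
\[
0\le J\le K=\tfrac12(K_i+K_j)-\tfrac12|m-\varphi(p)| .
\]

\emph{Step 2: eliminating $q$.} Let $\ell_4$ be a rational upper bound on $K$ on this domain. Take $g_3\ge\ell_4/\min_I\varphi$ and $a_4\ge\max(g_3,1+\ell_4)$. We always have $D\le\frac12(K+J+g_3q)$. For $p\in I$ and $m=\varphi(p)$, equality holds for $q=(K-J)/g_3$, and this $q$ lies in $[0,m]$. When we substitute the bound on $D$, the terms in $q$ cancel:
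\begin{equation}\label{eq:sharp}
Y-D\ \ge\ A(p,m)+\tfrac14|m-\varphi(p)|+\tfrac1{16}R_s(m).
\end{equation}
Here $A$ is a rational affine function that does not depend on $s$, and equality can be reached at $m=\varphi(p)$.

\emph{Step 3: eliminating $m$.} The coefficient of $m$ in $A$ is $b-a_1$ plus a number that is already fixed. Choose $a_1$ and $b$ so that this coefficient is $0$, both large enough for \eqref{eq:type}. Then $A(p,m)=A_\varphi(p)$ for an affine function $A_\varphi$. Since $R_s$ is $1$-Lipschitz, the right-hand side of \eqref{eq:sharp} is least at $m=\varphi(p)$. So the minimum of $Y-D$ over the flows considered is the announced value.

\emph{Step 4: the other flows.} Each unit of mass that enters $w_3$ causes a charge of at most $\frac18+a_4+\frac12g_3$. Let $a_2$ exceed this number by at least $1$ and satisfy \eqref{eq:type}. Suppose that a flow gives mass $x$ to $L_2$. Send this mass to $w_3$ instead, splitting it there in the same proportions as before. Then $Y$ decreases by at least $x$. The level of $L_2$ decreases by $x$, and no other leaf loses level, so $D$ decreases by at most $x$. Hence $Y-D$ does not increase. Finally, choose $a_0$ in the same way with respect to $w_1$. Then some optimal flow gives no mass to $L_0$ and $L_2$, and Lemma~\ref{lem:flow} concludes.
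\end{proof}

We now remove the affine term. Let $\bar R(p)=p/4-1/8$ and $W_s=R_s-\bar R$. For a $1$-bounded position we have $|W_s|\le2$. Like $R$, the function $W$ is a maximum at positions of Player~2 and an average at chance positions.

Let $E$ be a rational affine function whose two coefficients have absolute value at most $1/16$. Lemma~\ref{lem:affine} with $n=2$ gives a $\frac34$-bounded position with $W=E$. We call it the \emph{block} of $E$.

Let $\varphi$ and $I$ be as in Lemma~\ref{lem:gadget}, and let $\lambda>0$ be rational and small. Define the affine function $E_\lambda$ by
\[
(1-16\lambda)(\bar R+E_\lambda)+16\lambda A_\varphi+\lambda\,\bar R\circ\varphi=\bar R .
\]
Its coefficients tend to $0$ with $\lambda$. Let $\sub(\varphi,\lambda,s)$ be a chance position that enters the gadget of $\varphi$ with exit $s$ with probability $16\lambda$, and the block of $E_\lambda$ otherwise. If $s$ is $1$-bounded, then Lemma~\ref{lem:gadget} shows that this position satisfies
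\begin{equation}\label{eq:sub}
W(p)=\lambda\,W_s(\varphi(p))\qquad\text{for all }p\in I .
\end{equation}

\subsection{Simulating a Two-Counter Machine}

We represent a number $x$ by a mass in two ways:
\[
\rho(x)=\frac{3+x}4\quad(0\le x\le1),\qquad\qquad \theta(x)=\frac12-\frac x{40}\quad(0\le x\le10).
\]
The first is used to run the machine and the second to test its counters. We need the following maps on masses, for $n\in\{2,3,5\}$ and $r\in\{2,3,5,\frac52,\frac53\}$:
\begin{align*}
\varphi_n&:\theta(x)\mapsto\theta(nx)&&(0\le x\le2),\\
\chi_r&:\rho(x)\mapsto\rho(x/r)&&(0\le x\le1),\\
\psi_r&:\rho(x)\mapsto\theta(x/r)&&(0\le x\le1),\text{ also for }r=1 .
\end{align*}
They all satisfy the hypotheses of Lemma~\ref{lem:gadget}. Let $C\ge1$ bound the weights in their gadgets. Fix a rational $\lambda_0>0$ with $16\lambda_0C\le\frac14$, such that the blocks of $E_\lambda$ exist for all these maps and all rational $\lambda\in(0,\lambda_0]$.

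We now define a finite set of \emph{main} positions, namely \emph{test} positions and \emph{state} positions. From a main position, the play goes in one or two moves of Player~2 or of a coin to a block, or to a position $\sub(\varphi,\lambda,s)$ with $\lambda\le\lambda_0$ and $s$ main. Each cycle thus contains a position that enters a block with probability at least $3/4$, so the arena is stopping.

All main positions are $1$-bounded. Indeed, let $a$ be the largest cost from a main position. Then $a\le\frac34+16\lambda_0\max(C,a)\le\frac34+\frac14\max(1,a)$, so $a\le1$. Therefore \eqref{eq:sub} applies everywhere below.

\paragraph{Test positions}
For $P\subseteq\{2,3,5\}$, let $P^*$ be the set of products of elements of $P$, including $1$. For an integer $k\ge2$, let $\kappa_k=4\cdot2^{-k}$. The position $T_{P,k}$ belongs to Player~2. Its successors are
\begin{itemize}
\item the block with $W(\theta(x))=\kappa_k(kx-k+1)$, which is the tangent to $\kappa_kx^k$ at $x=1$;
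\item the position $\sub(\varphi_n,n^{-k},T_{P,k})$, for each $n\in P$.
\end{itemize}
These successors exist for all large $k$, since $k\kappa_k$ and $2^{-k}$ tend to $0$. For $0<x\le10$, define $\gamma_{P,k}(x)$ by
\[
W_{T_{P,k}}(\theta(x))=\kappa_kx^k\bigl(1-\gamma_{P,k}(x)\bigr).
\]

\begin{lemma}\label{lem:test}
Let $0<x\le1$. Then $\gamma_{P,k}(x)\ge0$, with equality if $1/x\in P^*$. If $1/x$ is at distance at least $1/3$ from $P^*$, then $\gamma_{P,k}(x)\ge2^{-k}x^2/9$.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_{P,k}$. For $2<u\le10$ we have $\kappa_ku^k>4$ and $W\le2$, so $\gamma(u)\ge1/2$. For $0<u\le2$, equation \eqref{eq:sub} gives
\[
\gamma(u)=\min\Bigl\{\gamma^0(u),\ \min_{n\in P}\gamma(nu)\Bigr\},\qquad\text{where}\quad
\gamma^0(u)=\frac{u^k-ku+k-1}{u^k}.
\]
The numerator of $\gamma^0(u)$ equals $(u-1)^2\sum_{i=0}^{k-2}(k-1-i)u^i$. So $\gamma^0(1)=0$, and $\gamma^0(u)\ge2^{-k}(u-1)^2$ for $u\le2$.

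The argument at least doubles at each use of the recursion. Hence $\gamma(x)$ is the minimum of the numbers $\gamma^0(nx)$, for $n\in P^*$ with $nx\le2$, and of finitely many numbers that are at least $1/2$. The claims follow, since $|nx-1|=x\,|n-1/x|$.
\end{proof}

\paragraph{State positions}
Let $\mathcal M$ be a deterministic two-counter machine, started with both counters at $0$. Whether $\mathcal M$ runs forever is $\Pi^0_1$-complete~\cite{Minsky}. We encode counter values $i,j$ by any integer of the form $N=2^i3^j5^t$. With $\Pi=\{2,3,5\}$, each transition gets a multiplier $r>1$ and a set $P$:
\[
\begin{array}{c|ccc}
(r,P)&\text{increment}&\text{decrement}&\text{zero test}\\\hline
\text{first counter}&(2,\Pi)&(5/2,\Pi)&(5,\{3,5\})\\
\text{second counter}&(3,\Pi)&(5/3,\Pi)&(5,\{2,5\})
\end{array}
\]
If the transition is enabled, then $rN\in P^*$ and $rN$ encodes the new counter values. Otherwise $rN$ is at distance at least $1/3$ from $P^*$. In a non-halting state, exactly one transition is enabled.

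Fix $k$ such that the test positions exist for $k$ and $k+2$. Let $\nu>0$ be a rational so small that $2\cdot5^k\nu/\kappa_k\le\lambda_0$, and let $\nu'=2^{-k}\nu/9$. Each state $q$ of $\mathcal M$ has a position $S_q$.
\begin{itemize}
\item If $q$ is not halting, then at $S_q$ Player~2 chooses a transition from $q$ to some $q'$, with data $(r,P)$. A fair coin then chooses between
\[
\sub\bigl(\psi_r,\ \nu(2r^k-\lambda_0)/\kappa_k,\ T_{P,k}\bigr)\qquad\text{and}\qquad\sub\bigl(\chi_r,\ \lambda_0,\ S_{q'}\bigr).
\]
\item If $q$ is halting, then $S_q$ is a fair coin between
\[
\sub\bigl(\psi_1,\ 2\nu/\kappa_k,\ T_{\Pi,k}\bigr)\qquad\text{and}\qquad\sub\bigl(\psi_1,\ 2\nu'/\kappa_{k+2},\ T_{\Pi,k+2}\bigr).
\]
\end{itemize}
All these coefficients lie in $(0,\lambda_0]$. Let $G_{\mathcal M}$ be the resulting arena, started at the position of the initial state.

\begin{lemma}\label{lem:machine}
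$\regr(G_{\mathcal M})\le\frac18+\nu$ if and only if $\mathcal M$ runs forever.
\end{lemma}

\begin{proof}
For $0<x\le1$, define the \emph{excess} $e_q(x)=W_{S_q}(\rho(x))-\nu x^k$. It is bounded. If $q$ is halting, then \eqref{eq:sub} and Lemma~\ref{lem:test} give $e_q(x)\le\nu'x^{k+2}$, with equality if $1/x\in\Pi^*$. If $q$ is not halting, then \eqref{eq:sub} gives
\begin{equation}\label{eq:excess}
e_q(x)=\max\Bigl(-\tfrac12\nu(2r^k-\lambda_0)\,x'^k\gamma_{P,k}(x')+\tfrac12\lambda_0\,e_{q'}(x')\Bigr),
\end{equation}
where the maximum ranges over the transitions from $q$, and $x'=x/r$.

We first show that $e_q(x)\le\nu'x^{k+2}$ for all $q$ and $x$. Let $\Delta$ be the supremum of $e_q(x)-\nu'x^{k+2}$, which is finite. Since $\gamma_{P,k}\ge0$ and $x'\le x$, equation \eqref{eq:excess} gives $\Delta\le\max(0,\lambda_0\Delta/2)$. So $\Delta\le0$.

Now let $1/x$ encode a pair of counter values. The term of \eqref{eq:excess} for the enabled transition equals $\frac12\lambda_0e_{q'}(x')$, by Lemma~\ref{lem:test}. By the same lemma and $2r^k-\lambda_0\ge1$, the term for any other transition is at most
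\[
-\tfrac12\nu\,2^{-k}x'^{k+2}/9+\tfrac12\lambda_0\nu'x'^{k+2}\le0 .
\]
Follow the run of $\mathcal M$ from $x=1$, and let $e_i^+$ be the positive part of the excess after $i$ steps. We have shown that $e_i^+=\frac12\lambda_0e_{i+1}^+$ as long as the run continues. If the run is infinite, then $e_0^+=0$, because the excess is bounded. If it halts, then the last excess is positive, and so is $e_0^+$. Finally $\rho(1)=1$ and $\bar R(1)=\frac18$, so $\regr(G_{\mathcal M})$ equals $\frac18+\nu$ plus the initial excess.
\end{proof}

\begin{theorem}\label{thm:rand}
Given a stopping arena $G$ and a rational $r$, deciding whether $\regr(G)\le r$ is $\Pi^0_1$-complete, hence undecidable. This holds even if every play costs $0$ or $1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:approx}, the condition $\regr(G)>r$ is semi-decidable. Lemma~\ref{lem:machine} gives hardness. For the last claim, divide all weights and the threshold by the largest weight. Then replace each $[c]$ with $0<c<1$ by a chance position that goes to $[1]$ with probability $c$, and to $[0]$ otherwise.
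\end{proof}

\section{Regret Minimization with Pure Strategies}\label{sec:pure}

With pure strategies the mass is always $0$ or $1$, so it cannot serve as a register. We use the trade-off of Example~\ref{ex:ferry} instead. In this section strategies are pure, and $z$ is taken at mass $1$.

A strategy from $s$ is \emph{tight with value $x$} if $(y,z)=(5+x,\,3-x)$. Let $X_s$ be the set of values of the tight strategies from $s$. We use two kinds of \emph{atoms}.
\begin{itemize}
\item A \emph{bit} is a choice of Player~1 between $\langle0,6\rangle$ and $[4]$. Every strategy is tight, and $X_s=\{-1,1\}$.
\item For a rational $x\in[-1,1]$, the \emph{constant} $x$ is a choice of Player~2 between $[5+x]$ and a position where Player~1 chooses between two copies of $\langle0,3-x\rangle$. Every strategy is tight, and $X_s=\{x\}$.
\end{itemize}
A \emph{circuit} is a stopping arena made of chance positions and positions of Player~2, called \emph{gates}, whose successors are gates or atoms.

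\begin{lemma}\label{lem:circuit}
From a gate of a circuit, every strategy satisfies $y+z\ge8$. The sets $X_s$ form the greatest family of subsets of $[-1,1]$ that has the above values at the atoms and satisfies
\[
X_s=\sum_e\delta(e)X_{s_e}\ \text{ at chance gates},\qquad X_s=\bigcap_eX_{s_e}\ \text{ at gates of Player~2},
\]
where $s_e$ is the endpoint of $e$. They contain every family in which these equalities are weakened to $\subseteq$.
\end{lemma}

\begin{proof}
Fix $\sigma$. An atom is reached almost surely. So by iterating Lemma~\ref{lem:rec}, $y$ is the supremum, over the strategies of Player~2 at the gates, of the expected value of $y$ at the atom reached. The same holds for $z$. Using one strategy in both suprema gives $y+z\ge8$. We also get $4\le y\le6$, so $X_s\subseteq[-1,1]$.

By this inequality and Lemma~\ref{lem:rec}, a strategy is tight at a chance gate if and only if all its continuations are tight, and its value is then their average. It is tight at a gate of Player~2 if and only if all its continuations are tight with the same value. This proves the equations.

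Let $(X'_s)$ satisfy the weakened equations, and let $x\in X'_s$. Label the histories from $s$ up to the atoms, starting with $x$. Use labels from $X'$ that are preserved by the moves of Player~2, and preserved on average by chance moves. Let $\sigma$ follow the label at each bit. Against every strategy of Player~2, the labels form a bounded martingale, so the expected label of the atom reached is $x$. Hence $\sigma$ is tight with value $x$.
\end{proof}

Fix an integer $B\ge2$. Given finitely many rationals $c$, $w_i$ and $w'_i$, call \emph{digital} the set
\[
\Bigl\{c+\sum_iw_ib_i+\sum_{j\ge0}B^{-4j}\sum_iw'_ib_{i,j}\ :\ b_i,b_{i,j}\in\{0,1\}\Bigr\}.
\]
Its \emph{norm} is $|c|+\sum_i|w_i|+\sum_jB^{-4j}\sum_i|w'_i|$.

\begin{lemma}\label{lem:digital}
A digital set of norm at most $1$ equals $X_s$ for a gate $s$ of a circuit, which can be computed.
\end{lemma}

\begin{proof}
Write each $w\cdot\{0,1\}$ as $\frac w2+\frac{|w|}2\cdot\{-1,1\}$, and collect the constants into one number $c'$. From a chance gate, go to a separate bit with probability $|w_i|/2$ for each $i$. With probability $\sum_jB^{-4j}\sum_i|w'_i|/2$, go to a second chance gate. That gate loops with probability $B^{-4}$, and otherwise goes to separate bits with probabilities proportional to the $|w'_i|$. The probability $t$ that remains at the first gate is at least $|c'|$. If $t>0$, we give it to the constant $c'/t$. Each bit occurring in the sum is then reached by its own history, whose probability is its coefficient.
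\end{proof}

Let $\Theta$ be a finite set of Wang tiles with colors in $\{0,\dots,c\}$. A tile $t$ has south, north, west and east colors $\mathsf s_t,\mathsf n_t,\mathsf w_t,\mathsf e_t$. Whether $\Theta$ tiles the plane is $\Pi^0_1$-complete~\cite{Berger}. By compactness, this is the same as tiling $\mathbb N\times\mathbb N$. Let
\[
\omega_t=\mathsf s_tB^{-1}-\mathsf n_tB^{-2}-\mathsf w_tB^{-3}+B^{-4}+\mathsf e_tB^{-7},
\]
and define
\begin{align*}
F&=\Bigl\{\sum_{j\ge0}f_jB^{-4j-1}\ :\ f_j\in\{0,\dots,c\}\Bigr\},\\
U&=\Bigl\{gB^{-3}+\sum_{j\ge0}B^{-4j}\Bigl(\sum_{t\in\Theta}b_{t,j}\,\omega_t-B^{-4}\Bigr)\ :\ g\in\{0,\dots,c\},\ b_{t,j}\in\{0,1\}\Bigr\}.
\end{align*}
Both sets are digital, since a digit in $\{0,\dots,c\}$ is a sum of $c$ elements of $\{0,1\}$. Take $B>4(c+1)(|\Theta|+1)$, large enough for both norms to be at most $1/2$.

Let $v$ be a gate of Player~2 with two successors. The first is a gate for $F$. The second is a chance gate that returns to $v$ with probability $1/B$, and otherwise goes to a gate for $\frac B{B-1}U$. By Lemma~\ref{lem:circuit}, $X_v$ is the greatest set such that $X_v\subseteq F\cap(X_v/B+U)$. Finally, let $\topp$ be a fair coin between $v$ and a gate for $-F$.

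\begin{lemma}\label{lem:tiling}
$0\in X_{\topp}$ if and only if $\Theta$ tiles the plane.
\end{lemma}

\begin{proof}
As $X_v\subseteq F$, we have $0\in X_{\topp}$ if and only if $X_v$ is nonempty. This holds if and only if there is an infinite sequence $x_0,x_1,\dots$ in $F$ with $x_i-x_{i+1}/B\in U$ for all $i$.

Let $x,x'\in F$ have digits $f_j$ and $f'_j$, and let $u\in U$ have parameters $g$ and $b_{t,j}$. Then $x-x'/B-u$ is a series in $1/B$ whose coefficients are integers of absolute value less than $B-1$. It vanishes if and only if all its coefficients do. The coefficients of index $4j+1$, $4j+2$, $4j+3$ and $4j+4$ give, in this order,
\[
f_j=\sum_tb_{t,j}\mathsf s_t,\qquad f'_j=\sum_tb_{t,j}\mathsf n_t,\qquad
\sum_tb_{t,j}\mathsf w_t=\sum_tb_{t,j-1}\mathsf e_t,\qquad\sum_tb_{t,j}=1 .
\]
For $j=0$, the right-hand side of the third equation is $g$. So $x-x'/B\in U$ if and only if some correctly matched row of tiles has south colors $(f_j)$ and north colors $(f'_j)$. Such infinite sequences therefore correspond to tilings of $\mathbb N\times\mathbb N$.
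\end{proof}

\begin{theorem}\label{thm:pure}
Given a stopping arena $G$ and a rational $r$, deciding whether $\regp(G)\le r$ is $\Pi^0_1$-complete. This holds even if every play costs $0$ or $1$.
\end{theorem}

\begin{proof}
Membership and the last claim follow as in Theorem~\ref{thm:rand}. For hardness, let Player~1 choose between $\topp$ and $\langle2,4\rangle$. The two players can together achieve cost $0$ from every atom, hence from $\topp$. So choosing $\langle2,4\rangle$ has regret $4$. Choosing $\topp$ has regret $\max(z,y-2)$. Since $y+z\ge8$, this is at least $3$, with equality if and only if $(y,z)=(5,3)$. The least regret is attained, by Lemma~\ref{lem:basic}. By Lemma~\ref{lem:tiling}, it is at most $3$ if and only if $\Theta$ tiles the plane.
\end{proof}

The same root shows that, for pure strategies, $1/\varepsilon$ cannot be replaced by $\log(1/\varepsilon)$ in Theorem~\ref{thm:approx}, unless $\mathrm P=\mathrm{NP}$. Given positive integers $w_1,\dots,w_n$ of sum $w$, replace $\topp$ by a chance position that goes to the $i$-th of $n$ bits with probability $w_i/w$. The least regret is $3$ if the integers can be split into two parts of equal sum, and at least $3+1/w$ otherwise.

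The results so far carry over to discounted costs. The proof is in the Appendix.

\begin{proposition}\label{prop:disc}
Suppose that the weight of the $j$-th move is multiplied by $\zeta^{j-1}$, for a rational $\zeta\in(0,1)$ given in the input. Then Theorem~\ref{thm:approx} holds for all arenas with weights in $[0,1]$, with $1/(1-\zeta)$ in place of $H$. The problems of Theorems~\ref{thm:rand} and~\ref{thm:pure} remain $\Pi^0_1$-complete.
\end{proposition}

\section{Iterated Regret Minimization (IRM)}\label{sec:iter}

Each player now has a separate weight function, and strategies are pure. We follow the definition of \cite{HP,FGR}. Initially all strategies are available. In each round, both players compute their regrets, with their own strategies, their best responses and the opponent's strategies all ranging over the available ones. Both then keep only their strategies of least regret. The \emph{iterated regret} of a player is the limit of that player's least regrets over the rounds.

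\begin{theorem}\label{thm:iter}
From a set $\Theta$ of Wang tiles, one can compute a stopping arena in which the iterated regret of Player~1 is $1$ if $\Theta$ tiles the plane, and $0$ otherwise. Hence no algorithm approximates the iterated regret with an error smaller than $1/2$.
\end{theorem}

\begin{proof}
Player~2 starts by choosing \emph{out} or \emph{in}. After \emph{out}, he pays $2$, and Player~1 chooses between two copies of $\langle0,1\rangle$. After \emph{in}, Player~1 chooses among $\topp$, $\langle2,3\rangle$ and $[9]$, and Player~2 pays $4$, $1$ and $0$ respectively. The weights inside these positions are those of Player~1, and Player~2 pays nothing else. In particular, his regret depends only on his first move.

\emph{Round 1.} The regrets of \emph{in} and \emph{out} are $4-2$ and $2-0$, so Player~2 keeps all his strategies. The regret of Player~1 is $3$ if she chooses $\langle2,3\rangle$, and $9$ if she chooses $[9]$. If she chooses $\topp$, it is at least $3$, and $3$ is achievable if and only if $\Theta$ tiles the plane. So she keeps $\langle2,3\rangle$, drops $[9]$, and keeps some strategies that choose $\topp$ exactly when a tiling exists.

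\emph{Round 2.} If there is no tiling, \emph{in} has regret $0$ and \emph{out} has regret $1$. If there is one, \emph{in} has regret $2$ and \emph{out} has regret $1$. So from now on, the strategies of Player~2 are all those that start with \emph{in} in the first case, and all those that start with \emph{out} in the second. Player~1 keeps at least one strategy, by compactness as in Lemma~\ref{lem:basic}. By symmetry, her set is closed under exchanging the two copies of $\langle0,1\rangle$.

\emph{Later rounds.} If there is no tiling, all remaining plays go through $\langle2,3\rangle$, and Player~1 has regret $0$. If there is one, Player~2 can charge $1$ in the copy she takes and $0$ in the other, so all her remaining strategies have regret $1$. In both cases nothing more is deleted.
\end{proof}

\section{Conclusion}

Adding random moves to game graphs makes exact regret minimization undecidable, whether or not the player may randomize. One round of regret minimization can still be approximated in polynomial time for a polynomial horizon, whereas its iteration cannot be approximated at all.

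Some questions remain open. Our approximation algorithm assumes that plays end almost surely, and we do not know its analogue for arbitrary reachability or mean-payoff games. The gadget of Lemma~\ref{lem:gadget} needs chance positions, so the exact complexity of randomized regret on graphs without random moves is not settled here. Finally, we studied the iterated regret for pure strategies only.

\section{Appendix}

\subsection{Missing Proof of Section \ref{sec:pure}}

\paragraph{Proposition \ref{prop:disc}}

\begin{proof}
Discounting amounts to ending the play with probability $1-\zeta$ after each move. This gives a stopping arena of horizon at most $2/(1-\zeta)$ with the same regrets. Theorem~\ref{thm:approx} and membership in $\Pi^0_1$ follow.

For hardness we use the rescaling of Veinott~\cite{Veinott}. Take an arena built for Theorem~\ref{thm:rand} or~\ref{thm:pure}. Let $\xi(s)$ be the largest expected number of moves from $s$, so that $\xi([c])=1$. Choose a rational $\zeta\in(0,1)$ with $\zeta^2\ge1-1/H$. Modify each edge $e$ from $s$ to $s'$, where $s$ is not of the form $[c]$, as follows.
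\begin{itemize}
\item If $s$ belongs to a player, insert on $e$ a chance position that continues to $s'$ with probability $\xi(s')/(\zeta^2\xi(s))$.
\item If $s$ is a chance position, give $e$ the probability $\delta(e)\xi(s')/(\zeta\xi(s))$.
\end{itemize}
In the first case $\xi(s')\le\xi(s)-1$, and in the second case the average of $\xi(s')$ is $\xi(s)-1$. Since $\xi(s)-1\le\zeta^2\xi(s)$, the new probabilities at each position sum to at most $1$. The remaining probability goes to $[0]$.

The strategies of the two arenas are the same. Along a history that ends in one of the original positions $[c]$, the ratios of $\xi$ telescope and the powers of $\zeta$ cancel the discount. So every cost, and hence every regret, is divided by the computable rational $\xi(s_0)$.
\end{proof}

\end{document}
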